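# An invariance principle for ticketed diffusion Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hairer and Weare proved that ticketed diffusion Monte Carlo converges to the Brownian fan for a one-dimensional random walk with exponential moments and a linear potential. They conjectured a limit for general diffusions and potentials. We prove convergence for every family of Markov chains approximating a continuous Markov process and every continuous potential, provided the limit does not explode. The limit is a recursive Poisson process in which the offspring intensity of a particle is the compensator of its own excursions above all levels. For smooth elliptic data it is the conjectured process. For random walks, finite variance suffices.

## 1. Introduction

Ticketed diffusion Monte Carlo (TDMC) [1] is a branching algorithm for estimating

$$E\Big[f(y_t)\exp\Big(-\sum_{k<t/\varepsilon}\chi(y_{k\varepsilon},y_{(k+1)\varepsilon})\Big)\Big].$$

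The main example is the Euler scheme

$$y_{(k+1)\varepsilon}=y_{k\varepsilon}+\varepsilon b(y_{k\varepsilon})+\sqrt\varepsilon\,\Sigma(y_{k\varepsilon})\xi_{k+1}\tag{1}$$

in $\mathbb R^d$, with $\chi(x,y)=V(y)-V(x)$. Here $\chi$ is of order $\sqrt\varepsilon$, so the branching rate diverges as $\varepsilon\to0$.

**Previous results.** Hairer and Weare [2, Theorem 5.1] treat the case where $d=1$, $b=0$, $\Sigma=1$, $V$ is linear and $\xi$ has an exponential moment. They prove convergence to the *Brownian fan* in $C([0,1],\ell^p)$ for $0<p\le1$, where $\ell^p$ is a space of point configurations. The limit is related to Hutzenthaler's virgin island model [3].

For general data, [2, §2.1] derives heuristically a recursive Poisson limit. In it, a particle at $x$ emits excursions with intensity $\frac12|\Sigma^T\nabla V|^2(x)\,\mathbf Q_x\,dt$, where $\mathbf Q_x$ is an excursion measure whose existence is part of the conjecture. I know of no later extension of their theorem. Other continuous-time limits of resampling schemes, such as [4], concern $\chi=O(\varepsilon)$, where the branching rate stays finite.

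**New results.**

1. Theorem 1 is an invariance principle on any Polish state space. It needs no smoothness, ellipticity or semimartingale property, and no moment bound on the approximating chains. It gives convergence of the genealogical tree with its trajectories, as well as of the configurations.
2. Corollary 2 covers (1) in every dimension, with finite-variance noise and with stochastic integrals in the weight.
3. Theorem 3 identifies the limit with the conjectured process for smooth elliptic data.
4. Corollary 4 proves the theorem of [2] under the optimal moment assumption.

The proof rests on one observation. A child with killing level $\ell$ has the same law as its parent's own future excursion above $\ell$. The offspring intensity is therefore asymptotically the compensator of the parent's excursions, integrated over $\ell$. This integral is a *continuous* functional of the path, so no estimates on conditioned random walks are needed.

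Compensating excursions is the idea behind Maisonneuve's exit systems [5], and discretising compensators goes back to proofs of the Doob–Meyer theorem [6]. Truncation of the tree and Poisson approximation of offspring are also used in [2].

## 2. Setting and results

### The chains

Let $(E,d)$ be Polish and let $h:E\to\mathbb R$ be continuous. In the example, $h=-V$. After adding $|h(z)-h(z')|$ to the metric, we may assume that $h$ is 1-Lipschitz.

Let $\varepsilon\to0$ along a sequence. For each $\varepsilon$ we are given a Markov chain on $E$ with time step $\varepsilon$, viewed as a right-continuous step process $Z$ with laws $P^\varepsilon_z$. Our standing assumption is:

**(A)** There is a Markov family $(P_z)$ of laws on continuous paths such that $P^\varepsilon_{z_\varepsilon}\Rightarrow P_z$ whenever $z_\varepsilon\to z$.

For the $\ell^p$ topology only, we also use:

**(B)** For every compact $C\subset E$ there are $c,r>0$ such that, for all $z\in C$, $\delta\le1/4$ and $\varepsilon$,
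$$P_z^\varepsilon\Big(\sup_{t\le c\delta^r}|h(Z_t)-h(z)|>\delta\Big)\le\tfrac12 .$$

Fix $T>0$. Paths $w\in D([0,T],E)$ are extended by constancy to $[0,T+1]$, and we write $x_t=h(w_t)$. Under $P^\varepsilon_{a,z}$ and $P_{a,z}$, the path equals $z$ on $[0,a]$ and then evolves. The chain always steps at multiples of $\varepsilon$. The natural filtration is $(\mathcal F_t)$.

Put $\tau_\ell=\inf\{t:x_t<\ell\}\wedge(T+1)$, and define $\tau'_\ell$ in the same way with $\le$. Call $(a,z,\ell)$ **regular** if $h(z)>\ell$ and $P_{a,z}(\tau_\ell=\tau'_\ell)=1$. The map $(w,\ell)\mapsto\tau_\ell$ is continuous wherever $w$ is continuous and $\tau_\ell=\tau_\ell'$. A function has only countably many local minimum values, so Fubini's theorem gives

$$\text{for each }(a,z),\text{ the triple }(a,z,\ell)\text{ is regular for a.e. }\ell<h(z).\tag{2}$$

A **trajectory** $e=(s,\zeta,\ell,w)$ consists of a birth time, a death time, a level and a path, the path being constant before $s$ and after $\zeta$. It is a point of the Polish space

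$$\mathcal E=[0,T]\times([0,T]\cup\{T+1\})\times\mathbb R\times D([0,T],E).$$

It is *alive* at $t$ if $s\le t<\zeta$, and its *gap* is then $h(w_t)-\ell$. Let $Q^\varepsilon_{a,z,\ell}$ and $Q_{a,z,\ell}$ be the laws of $(a,\tau_\ell,\ell,Z_{\cdot\wedge\tau_\ell})$ under $P^\varepsilon_{a,z}$ and $P_{a,z}$.

### The algorithm

Each particle has a fixed level $\ell$ and moves independently according to the chain. Suppose it steps from $z$ to $z'$.

- If $h(z')<\ell$, it dies.
- If $\Delta=h(z')-h(z)>0$, it has $\lfloor e^\Delta+u\rfloor-1$ children at $z'$, with $u$ uniform on $(0,1)$. Their levels $\ell'$ are independent, with density proportional to $e^{\ell'}$ on $(h(z),h(z'))$.

This is TDMC with $\chi(z,z')=h(z)-h(z')$ and ticket $e^{\ell-h(z)}$. The mean measure of the children's levels is

$$e^{\ell'-h(z)}\,\mathbf 1_{\{h(z)<\ell'<h(z')\}}\,d\ell'.\tag{3}$$

The root starts at $z_0$. We allow two choices for its level:

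- $h(z_0)$ minus an independent standard exponential variable, which is the uniform ticket of [1];
- a constant $\ell_0$, as in [2], such that $(0,z_0,\ell_0)$ is regular and $P_{z_0}(\tau_{\ell_0}=t)=0$ for every $t\le T$.

Let $\mathcal T^\varepsilon$ be the genealogical tree up to time $T$, with each individual marked by its trajectory.

### The limit

An *excursion of $w$ above $\ell$* is a trajectory $(s,\zeta,\ell,w_{(\cdot\vee s)\wedge\zeta})$ such that $s>0$ and $(s,\zeta)$ is a maximal nonempty open subinterval of $(0,T+1)$ on which $x\ge\ell$. Define measures on $\mathcal E$ by

$$\Lambda_w(F)=\int_{\mathbb R}d\ell\sum_{e\text{ excursion of }w\text{ above }\ell}F(e),\qquad \lambda_{t,t'}(z)=E_{t,z}\Lambda_Z(\,\cdot\,;s\le t').$$

Call the times $t_j=jT2^{-n}\in[0,T]$ *dyadic*. For dyadic $a<a'$ put

$$\mathcal K^n_{a,a'}(w)=\sum_{a\le t_j<a'}\lambda_{t_j,t_{j+1}}(w_{t_j}),\qquad \mathcal K_{a,a'}=\lim_{n\to\infty}\mathcal K^n_{a,a'}.\tag{4}$$

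Proposition 7 shows that the limit exists in probability under every $P_{a,z}$. For a trajectory $e$, set

$$\mathcal Q(e)=\sum\mathcal K_{a,a'}(w),$$

where the sum is over the maximal dyadic intervals $(a,a']=(t_j,t_{j+1}]$ with $s\le a$ and $a'<\zeta$.

The **fan** $\mathcal T$ is the following marked tree. Its root has law $Q_{0,z_0,\ell}$, with $\ell$ chosen as above. Given the generations constructed so far, the children of the individuals in the latest generation form independent Poisson processes, with intensity $\mathcal Q(e)$ for an individual with trajectory $e$.

### Results

For finite $I\subset[0,T]$, let $\mathcal T[I]$ consist of the root, the individuals alive at some time in $I$, and their ancestors. Finite marked trees converge if, after reordering siblings, their shapes eventually agree and their marks converge.

Let $H$ be the supremum of $h$ over all trajectories in $\mathcal T$. Let $I_n=\{jT2^{-n}:0\le j\le2^n\}$. Let $r_n$ be the supremum of "diameter of the path plus maximal gap" over all non-root individuals alive at no time in $I_n$.

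Let $\mu_t$ be the point measure of the triples (position, level, generation) of the individuals alive at $t$. The space $\ell^p$ consists of point measures with positive gaps and $\sum\mathrm{gap}^p<\infty$. Its metric is

$$\|\mu-\mu'\|_p=\inf\Big\{\sum_{\rm matched}\big(d(z,z')+|\ell-\ell'|\big)^p+\sum_{\rm unmatched}\mathrm{gap}^p\Big\},$$

where the infimum is over partial matchings that preserve generations. For linear $h$ on $\mathbb R$, this is equivalent to the metric of [2]. A superscript $\varepsilon$ denotes the same objects for $\mathcal T^\varepsilon$.

**Theorem 1.** *Assume (A).*

*(a) $H^\varepsilon\Rightarrow H$ in $\mathbb R\cup\{+\infty\}$. If $E_{z_0}\sup_{t\le T}e^{h(Z_t)}<\infty$, then $H<\infty$ almost surely.*

*Suppose now that $H<\infty$ almost surely. By (a), this is equivalent to tightness of $(H^\varepsilon)$.*

*(b) For every finite $I$, the tree $\mathcal T[I]$ is almost surely finite and $\mathcal T^\varepsilon[I]\Rightarrow\mathcal T[I]$. Moreover $(\mu^\varepsilon_t)_{t\in I}\Rightarrow(\mu_t)_{t\in I}$ as finite measures, so the particle numbers converge too.*

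*(c) For every $\delta>0$, $\lim_n\limsup_\varepsilon P(r_n^\varepsilon>\delta)=0$ and $\lim_nP(r_n>\delta)=0$.*

*(d) If (B) holds, then for every $p\in(0,1]$ the process $\mu$ is continuous in $\ell^p$, and $\mu^\varepsilon\Rightarrow\mu$ in $D([0,T],\ell^p)$.*

**Corollary 2.** *Let $b,\Sigma,V,\Gamma,U$ be continuous. Suppose that $dy=b(y)dt+\Sigma(y)dB$ has a non-explosive solution from every starting point, unique in law. Let the $\xi_k$ in (1) be i.i.d. and centred, with identity covariance. Let*

$$\chi(x,y)=V(y)-V(x)+\Gamma(x)\cdot(y-x)+\varepsilon U(x).$$

*Take as state $(y,A)$, where $A$ is the running sum of the last two terms, and put $h=-V(y)-A$. Then (A) holds. If $V$ is locally Hölder continuous, then (B) holds as well.*

When $\Gamma=U=0$, the criterion in Theorem 1(a) holds if $V$ is bounded below. It also holds if $b,\Sigma$ are bounded and $V(x)\ge-C(1+|x|^q)$ for some $q<2$.

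The corollary includes filtering weights $-\chi=y\cdot(Y_{t+\varepsilon}-Y_t)-\varepsilon|x|^2/2$ for any fixed continuous observation path $Y$. Add time as a coordinate and take $V=-x\cdot Y_t$, $\Gamma=Y_t$ and $U=|x|^2/2$.

**Theorem 3.** *Let the limit be a non-explosive diffusion $dZ=b(Z)dt+\Sigma(Z)dB$ in $\mathbb R^d$ with locally Lipschitz coefficients. Let $h\in C^3$ and $\sigma=\Sigma^T\nabla h$. Suppose that $\mathcal N=h(\{\sigma=0\})$ is Lebesgue-null. Then, whenever $h(z)\notin\mathcal N$, the limit*

$$\mathbf Q_{t,z}=\lim_{\delta\downarrow0}\delta^{-1}Q_{t,z,h(z)-\delta}$$

*exists as a measure on $\{\zeta\wedge T>s\}$. Convergence holds against bounded continuous functions that vanish unless $\zeta\wedge T>s+\eta$, for some $\eta>0$. The fan is the recursive Poisson process with kernel*

$$\mathcal Q(e)=\frac12\int_s^{\zeta\wedge T}|\sigma(w_t)|^2\,\mathbf Q_{t,w_t}\,dt,\tag{5}$$

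*where $\mathbf Q_{t,z}=0$ if $h(z)\in\mathcal N$.*

By the occupation formula, the convention on $\mathcal N$ is immaterial. By Sard's theorem, $\mathcal N$ is null if $\Sigma$ has rank $d$ and $V=-h\in C^{\max(3,d)}$. Critical points of $V$ are allowed. Formula (5) is the kernel conjectured in [2].

Some non-degeneracy is needed for (5), although none is needed for Theorem 1. For $dZ=dt$ and $h(z)=z$ we have $\sigma=0$, but (4) gives a Yule process.

**Corollary 4.** *Theorem 5.1 of [2] holds for every step distribution with mean zero and variance one.*

These conditions are already necessary for the rescaled walk itself to converge to standard Brownian motion.

## 3. The offspring kernel

The weight $\phi(e)=(\zeta-s)^+e^{-|\ell|}$ turns our measures into finite measures. Finite measures carry the weak topology.

**Lemma 5.** *For every $w$, $\Lambda_w(\phi)\le2(T+1)$. If $w$ is continuous, then:*

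*(i) $w^n\to w$ implies $\phi\Lambda_{w^n}\to\phi\Lambda_w$.*

*(ii) Every excursion has gap zero at birth, and also at death if $\zeta\le T$. For fixed $t\le T$ and $c\in\mathbb R$, the sets $\{s=t\}$, $\{\zeta=t\}$ and $\{\ell=c\}$ are $\Lambda_w$-null.*

*Proof.* Let $e_{t,\ell}$ be the excursion above $\ell$ with $s<t<\zeta$, and put $F(e_{t,\ell})=0$ if there is none. Then

$$\Lambda_w(\phi F)=\int_{\mathbb R}\int_0^{T+1}e^{-|\ell|}F(e_{t,\ell})\,dt\,d\ell.\tag{6}$$

This gives the bound.

For (i), note that the convergence $w^n\to w$ is uniform. For almost every $(t,\ell)$, we have $x_t\ne\ell$ and $\ell$ is not a local minimum value of $x$. Fix such a pair.

If $x_t<\ell$ or $\min_{[0,t]}x>\ell$, then no excursion straddles $t$, either for $w$ or for $w^n$ with $n$ large. Otherwise let $(s,\zeta)$ be the component of $\{x>\ell\}$ containing $t$. Then $x<\ell$ at times arbitrarily close to the left of $s$ and, unless $\zeta=T+1$, arbitrarily close to the right of $\zeta$. Hence $e_{t,\ell}(w^n)\to e_{t,\ell}(w)$. Dominated convergence in (6) proves (i).

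Part (ii) follows from continuity, since $s=t$ or $\zeta=t$ forces $\ell=x_t$. ∎

**Lemma 6.** *Let $\alpha_1,\dots,\alpha_N\ge0$ be bounded random variables, $(\mathcal G_i)$ a filtration, and $\hat\alpha_i=E[\alpha_i\mid\mathcal G_i]$. Group the indices into consecutive blocks, with block sums $A_j$ and $\hat A_j$. Let $(\mathcal H_j)$ be a filtration such that $\mathcal H_j$ contains the $\mathcal G_i$ of earlier blocks and is contained in those of block $j$. Then*

$$E\hat A_j^2\le4EA_j^2,\qquad E\Big(\sum_j\hat A_j-\sum_jE[A_j\mid\mathcal H_j]\Big)^2\le4\sum_jEA_j^2.$$

*Proof.* Summing within block $j$,

$$E\hat A_j^2\le2E\sum_{i\le k}\hat\alpha_i\hat\alpha_k=2E\sum_{i\le k}\hat\alpha_i\alpha_k\le2E[\hat A_jA_j].$$

Cauchy–Schwarz gives the first bound. The variables $\hat A_j-E[A_j\mid\mathcal H_j]=\hat A_j-E[\hat A_j\mid\mathcal H_j]$ are martingale differences, which gives the second. ∎

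For a path of the chain, define

$$\mathcal K^\varepsilon=\sum_{t\in\varepsilon\mathbb N\cap(0,T]}\mathcal K^\varepsilon_t,\qquad\mathcal K^\varepsilon_t=\int\mathbf 1_{\{x_{t-}<\ell<x_t\}}\,Q^\varepsilon_{t,Z_t,\ell}\,d\ell.$$

The excursions born at time $t$ are exactly the futures of the path killed at the levels $\ell\in(x_{t-},x_t]$. The Markov property therefore gives the key identity

$$\mathcal K^\varepsilon_t=E^\varepsilon\big[\Lambda_Z(\,\cdot\,;s=t)\mid\mathcal F_t\big].\tag{7}$$

**Proposition 7.** *Let $a<a'$ be dyadic and $z\in E$.*

*(i) Under $P_{a,z}$, the measures $\phi\mathcal K^n_{a,a'}$ converge in probability. The limit $\phi\mathcal K_{a,a'}$ has a measurable version that depends only on $w|_{[a,a']}$ and is valid for all $z$. The mean of $\mathcal K_{a,a'}$ is $\lambda_{a,a'}(z)$. Almost surely, $\mathcal K_{a,a'}(s=t)=0$ for all $t$.*

*(ii) Almost surely, the following holds for every dyadic $c$. Under $\mathcal K_{a,a'}$ restricted to $\{s<c<\zeta\}$, given $(s,\ell,w_{\cdot\wedge c})$, the continuation after $c$ has law $Q_{c,w_c,\ell}$. Moreover $(c,w_c,\ell)$ is regular almost everywhere.*

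*(iii) If $z_\varepsilon\to z$, then $(Z,\phi\mathcal K^\varepsilon)$ under $P^\varepsilon_{a,z_\varepsilon}$ converges in law to $(Z,\phi\mathcal K_{a,T})$ under $P_{a,z}$.*

*Proof.* Put

$$\Delta_n(w)=\sum_j\Lambda_w(\phi;t_j<s\le t_{j+1})^2.$$

By Lemma 5, the functions $\Delta_n$ are uniformly bounded. At continuous paths they are continuous and tend to zero as $n\to\infty$. We also use the fact that random finite measures are tight if their mean measures are bounded and tight. This follows from Markov's inequality and Prokhorov's theorem.

(i) By the Markov property, $\lambda_{t,t'}(Z_t)=E[\Lambda_Z(\cdot\,;t<s\le t')\mid\mathcal F_t]$. Thus every $\mathcal K^n$ has mean $\lambda_{a,a'}(z)$. For $0\le F\le1$ and $n'\ge n$, Lemma 6 gives

$$E\big(\mathcal K^{n'}(\phi F)-\mathcal K^n(\phi F)\big)^2\le4E\Delta_n\longrightarrow0.\tag{8}$$

The pairs $(\phi\mathcal K^n,\phi\mathcal K^{n'})$ are tight. By (8), all their limit laws as $n,n'\to\infty$ are carried by the diagonal. Hence $\phi\mathcal K^n$ is Cauchy in probability for a complete metric, and so converges.

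Choose, measurably in $z$, indices $n_k(z)\uparrow\infty$ beyond which any two terms are within $2^{-k}$ of each other with $P_{a,z}$-probability at least $1-2^{-k}$. The limit along $n_k(w_a)$, set to zero where it does not exist, is the required version.

By (8), the mean passes to the limit. Since all the measures have the same mean, approximation by continuous functions gives

$$\mathcal K^n(F)\to\mathcal K(F)\ \text{ in }L^1\quad\text{for every }F\in L^1(\lambda_{a,a'}(z)).\tag{9}$$

The first bound in Lemma 6 and Fatou's lemma give $E\sum_j\mathcal K(\phi;t_j<s\le t_{j+1})^2\le4E\Delta_n\to0$. This excludes atoms in $s$.

(ii) Let $F$ be bounded and vanish for large $|\ell|$ and outside $\{s<c<\zeta\}$. On $\{s<c<\zeta\}$, let $\Pi F$ be the average of $F$ over a continuation with law $Q_{c,w_c,\ell}$. Put $\Pi F=0$ elsewhere. We have

$$\Lambda_Z(F)=\int_{\min_{[0,c]}x}^{x_c}F(e_{c,\ell})\,d\ell,$$

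and the part of $e_{c,\ell}$ before $c$ is $\mathcal F_c$-measurable. The Markov property gives $\lambda_{t,t'}(y)(F)=\lambda_{t,t'}(y)(\Pi F)$ for all $t,t',y$. By (4) and (9), $\mathcal K(F)=\mathcal K(\Pi F)$ almost surely. A countable determining family of functions $F$ proves the first claim.

The same formula and (2) show that the irregular triples have zero mean measure.

(iii) Define $\lambda^\varepsilon_{t,t'}$ and $\mathcal K^{\varepsilon,n}_{a,T}$ as before, using the chain in place of the limit. For continuous $0\le F\le1$, identity (7) and Lemma 6 give

$$\limsup_\varepsilon E^\varepsilon\big(\mathcal K^\varepsilon(\phi F)-\mathcal K^{\varepsilon,n}_{a,T}(\phi F)\big)^2\le4\lim_\varepsilon E^\varepsilon\Delta_n=4E\Delta_n.\tag{10}$$

By (A) and Lemma 5, $\phi\lambda^\varepsilon_{t,t'}(y_\varepsilon)\to\phi\lambda_{t,t'}(y)$ whenever $y_\varepsilon\to y$. So for fixed $n$,

$$(Z,\mathcal K^{\varepsilon,n}_{a,T}(\phi F))\Rightarrow(Z,\mathcal K^n_{a,T}(\phi F)),$$

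jointly for finitely many $F$. By (8) and (10) we may let $n\to\infty$. Finally, the measures $\phi\mathcal K^\varepsilon$ are tight, because their means $\phi\lambda^\varepsilon_{a,T}(z_\varepsilon)$ converge. ∎

By (ii), the Poisson marking theorem and induction over generations, an individual of the fan that is alive at a dyadic time continues as a copy of $Z$ killed at its level. The construction therefore evaluates $\mathcal K_{a,a'}$ only on $P_{a,z}$-typical paths, and its law does not depend on the versions chosen.

By (4), $\mathcal K$ is almost surely additive over adjacent intervals. Thus the children born after a dyadic time $a$ at which the parent is alive have intensity $\mathcal K_{a,T}(\cdot\,;s<\tau_\ell)$. By the formula for the mean, the almost-everywhere properties in Lemma 5(ii) hold almost surely for all non-root individuals.

## 4. Convergence of finite skeletons

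Fix $m$ and put $\eta=T2^{-m}$. The *activation time* of the root is $0$. For any other individual, born at $s$, it is

$$a(s)=T\wedge\eta(\lceil s/\eta\rceil+1)<s+2\eta.$$

Let $\mathcal R=\{e:\zeta>a(s),\ |\ell|<m\}$. The **skeleton** $\mathcal S_m$ contains the root. Recursively, up to generation $m$, it contains those children of its members that lie in $\mathcal R$ and are born after the parent's activation time. Define $\mathcal S^\varepsilon_m\subset\mathcal T^\varepsilon$ in the same way.

On $\mathcal R$ we have $\phi\ge e^{-m}(\eta\wedge1)$, so $\mathcal S_m$ is finite. Since $a(s)\downarrow s$ as $m\to\infty$, we have $\mathcal S_m\uparrow\mathcal T$.

**Proposition 8.** *For every $m$, $\mathcal S^\varepsilon_m\Rightarrow\mathcal S_m$.*

*Proof.* The *type* of an individual activated at $a$ is $(a,s,\ell,w_{\cdot\wedge a})$. Call the type regular if its path is continuous and $(a,w_a,\ell)$ is regular. Both skeletons are multitype branching processes. For the chain this is the Markov property, and for the fan it is Proposition 7(ii). Almost surely, all types in $\mathcal S_m$ are regular.

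It suffices to prove the following claim. *If a sequence of types converges to a regular type, then the individual's trajectory and the point process of the types of its retained children converge jointly in law.* The proposition then follows by induction on the generation, using Skorokhod's representation at each step.

For small $\varepsilon$ the activation times coincide. By Proposition 7(iii) and Skorokhod's representation, we may assume that $(Z,\phi\mathcal K^\varepsilon)$ converges almost surely. By regularity, the death times $\tau^\varepsilon$ converge to $\tau$, and the trajectories converge.

The function $\mathbf 1_{\mathcal R}/\phi$ is bounded. Both it and the type map are continuous $\mathcal K_{a,T}$-almost everywhere, by Lemma 5(ii) and the formula for the mean. Also $\mathcal K_{a,T}(s=\tau)=0$. Hence the finite measures

$$\mathcal K^\varepsilon(\,\cdot\,;\mathcal R,\ s<\tau^\varepsilon)\tag{11}$$

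converge to $\mathcal K_{a,T}(\cdot\,;\mathcal R,\ s<\tau)$. So do their images under the type map, and therefore so do the associated Poisson processes.

It remains to compare the true offspring with a Poisson process of intensity (11). Condition on the parent's path, and let $J$ be the largest absolute increment of $h$ along it. Then $J\to0$. When $J\le\log2$, each step produces at most one child, independently of the other steps. By (3), the sub-probability law $\nu_t$ of the child born at $t$ satisfies

$$\mathcal K^\varepsilon_t\le\nu_t\le e^J\mathcal K^\varepsilon_t,\qquad\nu_t(\mathcal E)\le e^J-1.$$

Bernoulli and Poisson variables with mean $q$ are within $q^2$ in total variation. The total variation error in the comparison is therefore at most

$$\sum_t\nu_t(\mathcal R)^2+(e^J-1)\mathcal K^\varepsilon(\mathcal R)\le3(e^J-1)\mathcal K^\varepsilon(\mathcal R)\longrightarrow0.\qquad∎$$

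## 5. Removing the truncation

Let $\mathcal A_k$ be the set of particles alive at time $k\varepsilon$. For $u\in\mathcal A_k$, let $Z^u$ be its ancestral path from time $0$, including its next step, which may be fatal.

Suppose $u$ has generation $n$, with ancestors $u=u_0,u_1,\dots,u_n$. Put $\theta_0=k\varepsilon$. For $i<n$, let $\theta_{i+1}$ be the time one step before the birth of $u_i$. Let $g_i$ be the gap of $u_i$ at time $\theta_i$. Extend $(g_0,\dots,g_n)$ to an infinite sequence $g^u$ by appending a sequence of independent standard exponential variables attached to the root.

Let $\gamma=(\gamma_i)_{i\ge0}$ be i.i.d. standard exponential variables, independent of $Z$. The next lemma extends the unbiasedness theorem of [1].

**Lemma 9.** *For a uniform initial ticket and measurable $\Phi\ge0$,*

$$E\sum_{u\in\mathcal A_k}\Phi(Z^u,g^u)=E^\varepsilon_{z_0}\Big[e^{h(Z_{k\varepsilon})-h(z_0)}\,\Phi(Z_{\cdot\wedge(k+1)\varepsilon},\gamma)\Big].$$

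*Proof.* The case $k=0$ holds by definition. For the induction step, suppose that a particle whose sequence $g$ is distributed as $\gamma$ makes a step with increment $\Delta$ in $h$.

If it survives, its new sequence is $(y,g_1,g_2,\dots)$, where $y=g_0+\Delta$ has sub-probability density $e^{\Delta-y}\mathbf 1_{\{y>\Delta^+\}}$. By (3), its children have sequences $(y,g_0,g_1,\dots)$, where $y$ has intensity $e^{\Delta-y}\mathbf 1_{\{0<y<\Delta^+\}}$. The sum of these two mean measures is $e^\Delta$ times the law of $\gamma$. The next step of each particle depends only on its position. ∎

Set $c_0=e^{-h(z_0)}$ for a uniform ticket and $c_0=e^{-\ell_0}$ for a fixed root level $\ell_0$.

**Lemma 10.** *There are events $B_m$, depending on $(Z,\gamma)$, with $\lim_m\limsup_\varepsilon P^\varepsilon(B_m)=0$ and the following property. For $k\varepsilon\le T$ and every function $\Phi\ge0$ of the first $k+1$ steps,*

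$$E\sum_{u\in\mathcal A_k}\Phi(Z^u)\le c_0E^\varepsilon\big[e^{h(Z_{k\varepsilon})}\Phi\big],\tag{12}$$

*and, if $\varepsilon\le T2^{-m}$,*

$$E\sum_{u\in\mathcal A_k\setminus\mathcal S^\varepsilon_m}\Phi(Z^u)\le c_0E^\varepsilon\big[e^{h(Z_{k\varepsilon})}\Phi;B_m\big].\tag{13}$$

*The bound (12) holds for every starting point and every fixed level $\ell_0\le h(z_0)$.*

*Proof.* Lowering the root's level only adds particles. It changes neither the ancestral paths nor the skeleton membership of the existing ones. A uniform ticket gives a level below $\ell_0$ with probability $e^{\ell_0-h(z_0)}$. So it suffices to treat a uniform ticket, for which (12) follows from Lemma 9.

Let $M=\sup_{t\le T}|x_t|$. Let $\omega_m$ be the modulus of continuity of $x$ at scale $3\eta$, where $\eta=T2^{-m}$. Let $\nu=\min\{n:\gamma_0+\dots+\gamma_n>2M\}$, and put

$$B_m=\{M\ge m\}\cup\{\nu>m\}\cup\Big\{\min_{i<\nu}\gamma_i\le\omega_m\Big\}.$$

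By (A), $M$ and $\nu$ are tight, and $\omega_m\to0$ in probability as $\varepsilon\to0$ and then $m\to\infty$. This gives the limit of $P^\varepsilon(B_m)$.

Now take $u\in\mathcal A_k$ of generation $n$, with $x=h(Z^u)$. For $i<n$, the level of $u_i$ lies in $(x_{\theta_{i+1}},x_{\theta_i}]$. Hence

$$g_i<x_{\theta_i}-x_{\theta_{i+1}},\qquad g_0+\dots+g_{n-1}\le2M.$$

Suppose that $(Z^u_{\cdot\wedge k\varepsilon},g^u)\notin B_m$. Then $n\le\nu\le m$, and the levels of $u_0,\dots,u_{n-1}$ lie in $(-m,m)$. Also $g_i>\omega_m$ for $i<n$, which forces $\theta_i-\theta_{i+1}>3\eta$. Thus $u_i$ is older than $2\eta$ at time $\theta_i$. It has therefore survived its activation time, and $u_{i-1}$, if $i\ge1$, is born after that time. It follows that $u\in\mathcal S_m^\varepsilon$.

Replacing the stopped path by the whole path only enlarges $B_m$. Lemma 9 now gives (13). ∎

Let $\rho>0$ be a stopping time of the chain. Let $A(\rho,R)$ be the event that, for some $k$ and some $u\in\mathcal A_k$, we have $\rho(Z^u)=(k+1)\varepsilon\le T$ and $h(Z^u_{k\varepsilon})\le R$. Summing (12) over $k$ gives

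$$P(A(\rho,R))\le c_0e^RP^\varepsilon(\rho\le T).\tag{14}$$

By (13), the probability that this event occurs with some $u\notin\mathcal S_m^\varepsilon$ is at most $c_0e^RP^\varepsilon(B_m)$.

**Proof of Theorem 1(a).** Let $R>h(z_0)$, and let $\rho$ be the first time $h$ exceeds $R$. Then $\{H^\varepsilon>R\}=A(\rho,R)$. Write $H_m^\varepsilon$ and $H_m$ for the maxima over the skeletons. We obtain

$$P(H^\varepsilon_m>R)\le P(H^\varepsilon>R)\le P(H^\varepsilon_m>R)+c_0e^RP^\varepsilon(B_m).$$

Since $H^\varepsilon_m\Rightarrow H_m$ and $H_m\uparrow H$,

$$P(H>R)\le\liminf_\varepsilon P(H^\varepsilon>R)\le\limsup_\varepsilon P(H^\varepsilon>R)\le P(H\ge R).$$

This proves the convergence. By (14),

$$P(H>R)\le c_0e^RP_{z_0}\Big(\sup_{t\le T}h(Z_t)\ge R\Big),$$

which tends to zero under the stated moment condition. ∎

**Proof of Theorem 1(b).** By (13),

$$P(\mathcal T^\varepsilon[I]\ne\mathcal S^\varepsilon_m[I])\le P(H^\varepsilon>R)+|I|\,c_0e^RP^\varepsilon(B_m).$$

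Consequently

$$\lim_m\limsup_\varepsilon P(\mathcal T^\varepsilon[I]\ne\mathcal S^\varepsilon_m[I])=0.\tag{15}$$

Almost surely the fan has no death, and no birth other than the root's, at a time in $I$. Proposition 8 therefore gives $\mathcal S^\varepsilon_m[I]\Rightarrow\mathcal S_m[I]$, jointly with the record of who is alive at each time in $I$.

Together with (15), this shows that the sizes $\#\mathcal T^\varepsilon[I]$ are tight. Moreover,

$$P(\#\mathcal S_m[I]>K)\le\limsup_\varepsilon P(\#\mathcal T^\varepsilon[I]>K)\quad\text{for all }m.$$

Since $\mathcal S_m[I]\uparrow\mathcal T[I]$, the tree $\mathcal T[I]$ is almost surely finite, and equals $\mathcal S_m[I]$ for large $m$. Now (15) proves (b). ∎

**Proof of Theorem 1(c).** An individual contributing to $r_n^\varepsilon$ lives for at most $T2^{-n}$. One step before its birth, $h$ on its ancestral path was below its level. Its diameter and its maximal gap are thus each bounded by the oscillation of its ancestral path over an interval of length $T2^{-n}+\varepsilon$.

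Let $\rho$ be the first time the path has oscillated by more than $\delta/2$ within an interval of length $2T2^{-n}$. For small $\varepsilon$, (14) gives

$$P(r^\varepsilon_n>\delta)\le P(H^\varepsilon>R)+c_0e^RP^\varepsilon(\rho\le T).$$

Let $\varepsilon\to0$, then $n\to\infty$, then $R\to\infty$. This proves the first claim. Proposition 8 and $\mathcal S_m\uparrow\mathcal T$ give $P(r_n>\delta)\le\liminf_\varepsilon P(r_n^\varepsilon>\delta)$, which proves the second. ∎

## 6. Convergence in $\ell^p$

Particle numbers need not have finite mean under our assumptions, so we localise. In the *$R$-localised system*, a particle is removed as soon as a step leaves $\{|h|\le R\}$ or increases $h$ by more than $\log2$. Such a step produces no children. Every other step produces at most one.

**Lemma 11.** *Let $L=e^{2R}$ and $\beta=1/(8L^2)$. For any chain, any initial particle in $\{|h|\le R\}$ and any time $t$, the number $N$ of particles alive at $t$ in the localised system satisfies $E(1+\beta)^N\le2$.*

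*Proof.* Fix $t$. Let $M_n$ be the supremum of $E\binom Nn$ over all starting times, positions and levels. It is finite, because the population at most doubles at each step. By monotonicity, it suffices to consider a root with level $-R$. Such a root lives until it is removed.

By (12), the mean measure of the steps taken by all particles at a given time is at most $L$ times the corresponding measure for the root alone. In particular $M_1\le L$. The law of a birth depends only on the step that causes it. So, for any function $\psi\ge0$ of a child's birth time, position and level,

$$E\sum_{\text{all births}}\psi\le L\,E\sum_{\text{children of the root}}\psi.\tag{16}$$

Let $\psi_i$ be the expected number of $i$-element subsets of the child's family alive at $t$. The families of the root's children are disjoint. Hence the right side of (16) with $\psi=\psi_i$ is at most $LM_i$.

For $n\ge2$, every set of $n$ particles alive at $t$ has a unique birth event at which its ancestral lines first separate. There $i$ lines follow the child and $n-i$ follow the parent, where $1\le i<n$. The two families then evolve independently. Therefore

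$$M_n\le L\sum_{i=1}^{n-1}M_iM_{n-i}.$$

Comparison with the Catalan numbers $C_n\le4^n$ gives $M_n\le L^{2n-1}C_{n-1}\le(4L^2)^n$. Thus $E(1+\beta)^N\le\sum_{n\ge0}2^{-n}=2$. ∎

**Proof of Theorem 1(d).** Let $n_j^\varepsilon$ be the largest number of particles with gap greater than $2^{-j}$ that are alive simultaneously during $[0,T]$. Put

$$\Xi^\varepsilon=\sup_{j\ge2}n^\varepsilon_j/j.$$

We first show that $(\Xi^\varepsilon)$ is tight.

By (A), the chains started at $z_0$ satisfy compact containment, and their largest steps tend to zero in probability. Apply (14) and the tightness of $H^\varepsilon$. We obtain a compact set $C$ such that, for small $\varepsilon$ and outside an event of arbitrarily small probability, all particles stay in $C$ and no increment of $h$ exceeds $\log2$. Outside that event, the system equals its $R$-localised version with $R=1+\max_C|h|$.

Consider the first time at which the localised system has at least $Kj$ particles in $C$ with gap greater than $2^{-j}$. By (B), each of them independently has probability at least $1/2$ of being neither killed nor removed before the next point of the grid $(c2^{-jr}\mathbb N\cap[0,T])\cup\{T\}$. So with probability at least $1/2$, at least half of them are alive at that point.

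By Lemma 11 and a union bound over the grid, the probability that this first time is at most $T$ is bounded by

$$4\,(c^{-1}T2^{jr}+2)\,(1+\beta)^{-Kj/2}.$$

The sum over $j\ge2$ tends to zero as $K\to\infty$. This proves tightness.

Define $\Xi$ in the same way for the fan. On skeletons this functional is lower semicontinuous at almost every limit tree. Hence $P(\Xi>K)\le\liminf_\varepsilon P(\Xi^\varepsilon>K)$, and $\Xi<\infty$ almost surely.

Let $\mu^{\varepsilon,n}$ and $\mu^n$ be the configuration processes of the finite trees $\mathcal T^\varepsilon[I_n]$ and $\mathcal T[I_n]$. Limit trajectories are continuous, and their gaps vanish at deaths and at non-root births. Thus $\mu^n$ is continuous in $\ell^p$.

If trajectories converge to such a limit trajectory, their positions and levels converge uniformly. At times when only one of the two is alive, its gap is uniformly small. Part (b) therefore gives $\mu^{\varepsilon,n}\Rightarrow\mu^n$ in $D([0,T],\ell^p)$.

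Finally, let $J\ge1$. On $\{r^\varepsilon_n\le2^{-J}\}$, sorting the omitted particles by their gaps gives

$$\sup_{t\le T}\|\mu^\varepsilon_t-\mu^{\varepsilon,n}_t\|_p\le\Xi^\varepsilon\sum_{j\ge J}(j+1)2^{-jp}.$$

The same bound holds for the fan. By (c), $\mu^n\to\mu$ uniformly in probability, so $\mu$ is continuous. The discrete error tends to zero in probability as $\varepsilon\to0$ and then $n\to\infty$. Hence $\mu^\varepsilon\Rightarrow\mu$. ∎

**Proof of Corollary 2.** The pair $(y,A)$ is the Euler scheme for the system obtained by adding the equation $dA=\Gamma(y)\cdot dy+U(y)dt$. This system has continuous coefficients and is well posed.

We use the diffusion approximation theorem [7, Theorem 11.2.3]. For a well-posed limit with continuous coefficients, it gives (A) under two conditions, both locally uniform in the starting point:

- the truncated first and second moments of a step, divided by $\varepsilon$, converge to the drift and the diffusion matrix;
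- a step larger than any fixed size has probability $o(\varepsilon)$.

Both follow from $E[|\xi|^2;|\xi|>c/\sqrt\varepsilon]\to0$ for every $c>0$.

For (B), stop the chain when it leaves the ball of radius $\varrho\le1$ around $z\in C$. Chebyshev's inequality gives

$$P^\varepsilon_z\Big(\sup_{u\le t}|Z_u-z|>\varrho\Big)\le C't/\varrho^2,\qquad t\le1.$$

If $h$ is $\alpha$-Hölder near $C$, this gives (B) with $r=2/\alpha$. ∎

## 7. Identification of the limit

We prove Theorem 3 in four steps.

**Step 1: levels outside $\mathcal N$ are regular.** Let $\ell\notin\mathcal N$, $h(z)>\ell$ and $a<T$. Whenever $x=h(Z)$ hits $\ell$, we have $\sigma(Z)\ne0$. By the law of the iterated logarithm, $x$ takes values below $\ell$ immediately after its first hit. It remains to show that $P_{a,z}(x_T=\ell)=0$.

As $\eta\downarrow0$,

$$x_T=x_{T-\eta}+\sigma(Z_{T-\eta})\cdot(B_T-B_{T-\eta})+o_P(\sqrt\eta).$$

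Condition on $\mathcal F_{T-\eta}$. On $\{|\sigma(Z_{T-\eta})|>c\}$, the sum of the first two terms lies within $c'\sqrt\eta$ of $\ell$ with probability at most $c'/c$. Thus $P(x_T=\ell,\ |\sigma(Z_T)|>2c)\le c'/c$. Let $c'\downarrow0$ and then $c\downarrow0$.

**Step 2: the excursion measure exists.** Let $h(z)\notin\mathcal N$. We prove the stronger statement

$$\frac{Q_{t',z',\ell'}}{h(z')-\ell'}\longrightarrow\mathbf Q_{t,z}\quad\text{as }(t',z',\ell')\to(t,z,h(z))\text{ with }\delta:=h(z')-\ell'>0.\tag{17}$$

Fix a continuous $\psi:\mathcal E\to[0,1]$ that vanishes unless $\zeta\wedge T>s+\eta$. It suffices to show that the finite measures $\delta^{-1}\psi Q_{t',z',\ell'}$ converge weakly. We may assume $t<T-\eta/2$, since otherwise they eventually vanish.

Choose a closed ball $O$ around $z$, of radius $\varrho$, on which $\sigma\ne0$. On $O$ put $n=\sigma/|\sigma|$ and $c=\mathcal Lh/|\sigma|^2$, where $\mathcal L$ is the generator. Put also

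$$\alpha_1=\frac{\Sigma n}{|\sigma|},\qquad\alpha_2=\frac{\Sigma(\mathrm{Id}-nn^T)}{|\sigma|},\qquad\alpha_0=\frac b{|\sigma|^2}-c\,\alpha_1.$$

Extend $c$ and the $\alpha_i$ to bounded Lipschitz functions on $\mathbb R^d$. With independent Brownian motions $W$ and $B'$, solve

$$dG=c(Y)\,du+dW,\qquad dY=\alpha_0(Y)\,du+\alpha_1(Y)\,dG+\alpha_2(Y)\,dB',$$

starting from $(G_0,Y_0)=(\delta,z')$. Inside $O$, the expression $n\,dW+(\mathrm{Id}-nn^T)dB'$ is a Brownian increment. So, until it leaves $O$, the process $Y$ has the law of $Z$ run with the clock $u=\int|\sigma(Z)|^2dt$. By Itô's formula, $G=h(Y)-\ell'$ up to that time.

Let $\tau$ be the first zero of $G$. Apply Girsanov's theorem, followed by the Doob transform from killed Brownian motion to the three-dimensional Bessel process [8]. For a bounded functional $\Phi$ of the paths up to time $\theta$, this gives

$$\delta^{-1}E[\Phi;\tau>\theta]=\hat E\Big[\Phi\,\frac{D_\theta}{G_\theta}\Big],\qquad D_\theta=\exp\Big(\int_0^\theta c(Y)\,dG-\frac12\int_0^\theta c(Y)^2du\Big).\tag{18}$$

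Under $\hat P$ we have $dG=G^{-1}du+d\hat W$, with $\hat W$ independent of $B'$, and $Y$ solves the same equation as before.

Use the same $\hat W$ and $B'$ for all $\delta\ge0$. Then $G^\delta-G^0$ is nonnegative and nonincreasing, so its total variation is at most $\delta$. Solutions of Lipschitz equations are stable under such perturbations of the driver and under perturbations of the initial point [9, §V.4]. Hence $(G,Y,D)$ converges locally uniformly in probability as $(\delta,z')\to(0,z)$.

We also have

$$\hat EG_u^{-2}\le\hat E(G^0_u)^{-2}=\frac1u,\qquad\int_0^1\frac{du}{G_u}\le G_1^0-\hat W_1.$$

The last variable has Gaussian tails, so $D_u$ is bounded in every $L^q$, uniformly in $u\le1$, $\delta$ and $z'$. Thus $D_\theta/G_\theta$ is uniformly integrable for fixed $\theta\le1$. By (18) and Cauchy–Schwarz,

$$\delta^{-1}E[\theta\wedge\tau]=\int_0^\theta\hat E[D_u/G_u]\,du\le C\sqrt\theta.$$

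Under $P$, the process $Y$ has bounded coefficients. Doob's inequality gives

$$\delta^{-1}P\Big(\sup_{u\le\theta\wedge\tau}|Y_u-z'|\ge\varrho/4\Big)\le C'\sqrt\theta.\tag{19}$$

Choose $\theta\le1$ with $\theta\max_O|\sigma|^{-2}<\eta/2$. A path killed inside $O$ by clock time $\theta$ then has $\psi=0$. Let $\kappa(Y)\in[0,1]$ be a continuous cutoff that equals $1$ if $Y|_{[0,\theta]}$ stays within $\varrho/2$ of $z$, and equals $0$ if it leaves the interior of $O$. By (18), (19) and the strong Markov property,

$$\Big|\delta^{-1}Q_{t',z',\ell'}(\psi F)-\hat E\Big[\kappa(Y)\frac{D_\theta}{G_\theta}\Psi_F(t',\ell',Y)\Big]\Big|\le C'\sqrt\theta\,\|F\|_\infty.\tag{20}$$

Here $\Psi_F$ is the expectation of $\psi F$ for the following trajectory: start at time $t'$, undo the time change on $Y|_{[0,\theta]}$, continue with the diffusion, and kill at level $\ell'$.

Let $F$ be bounded and continuous. By Step 1 and the continuity of the diffusion in its starting point, $\kappa\Psi_F$ is continuous at almost every limit point. The expectation in (20) therefore converges. So the measures $\delta^{-1}\psi Q_{t',z',\ell'}$ are within $C'\sqrt\theta$ in total variation of weakly convergent finite measures. Since $\theta$ can be arbitrarily small, they are Cauchy in the bounded Lipschitz metric, and they converge. The limits for different $\psi$ are consistent, which proves (17).

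**Step 3: the mean of $\Lambda$.** We show that

$$E_{a,z}\Lambda_Z=\frac12E_{a,z}\int_a^T|\sigma(Z_t)|^2\,\mathbf Q_{t,Z_t}\,dt.\tag{21}$$

It suffices to test against bounded continuous $F\ge0$ that vanish unless $\zeta\wedge T>s+\eta$ and $|w_s|\le R$.

Fix $\ell\notin\mathcal N$, with $\ell\ne h(z)$, that is almost surely not a local minimum value of $x$. Almost every $\ell$ qualifies. Define

$$q(t,y)=\frac{Q_{t,y,\ell}(F)}{h(y)-\ell}\ \text{ if }h(y)>\ell,\qquad q(t,y)=\mathbf Q_{t,y}(F)\ \text{ if }h(y)=\ell.$$

By Steps 1 and 2, $q$ is continuous and compactly supported on $[0,T]\times\{h\ge\ell\}$. Extend it to a bounded continuous function on $[0,T]\times\mathbb R^d$.

Let $S$ be the minimum of $T$ and the exit time from a large ball. Let $\rho_1<\rho_2<\cdots$ be the completion times of the upcrossings of $[\ell,\ell+\delta]$ by $x$. Let $e_i$ be the trajectory started at $\rho_i$ and killed at level $\ell$. As $\delta\downarrow0$,

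$$\sum_{\rho_i<S}F(e_i)\longrightarrow\sum_{e\text{ above }\ell,\ s<S}F(e)\quad\text{almost surely}.$$

These sums are bounded by $\|F\|_\infty T/\eta$. By the strong Markov property,

$$E\sum_{e\text{ above }\ell,\ s<S}F(e)=\lim_{\delta\downarrow0}E\sum_{\rho_i<S}\delta\,q(\rho_i,Z_{\rho_i}).\tag{22}$$

We now use the argument behind Lévy's downcrossing theorem. Let $L^\ell$ be the semimartingale local time of $x$ at $\ell$, and let $\mathcal U$ be the union of the upcrossing intervals. The measure $dL^\ell$ is carried by $\mathcal U$. Tanaka's formula on these intervals gives

$$\Big|\delta\,\#\{i:\rho_i\le t\}-\tfrac12L^\ell_t\Big|\le\delta+\Big|\int_a^t\mathbf 1_{\mathcal U}\mathbf 1_{\{\ell<x\le\ell+\delta\}}\,dx\Big|.$$

By dominated convergence for stochastic integrals, the supremum of the right side over $t\le S$ tends to zero in $L^1$. Since $q(t,Z_t)$ is bounded and continuous in $t$, the limit in (22) equals $\frac12E\int_a^S\mathbf Q_{t,Z_t}(F)\,dL^\ell_t$.

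Let the ball increase to $\mathbb R^d$, and integrate over $\ell$. The occupation formula $\int d\ell\,dL^\ell_t=|\sigma(Z_t)|^2dt$ gives (21).

**Step 4: the compensator.** Let $F$ be bounded and continuous, and put $k_t=\frac12|\sigma(Z_t)|^2\mathbf Q_{t,Z_t}(\phi F)$. This process is predictable, and it is integrable by (21).

Let $\mathcal P_n$ be the $\sigma$-field generated by the sets $A\times(t_j,t_{j+1}]$ with $A\in\mathcal F_{t_j}$. Let $k^n$ be the conditional expectation of $k$ given $\mathcal P_n$, under $P_{a,z}\otimes dt$ on the time interval $(a,a']$. By (4), (21) and the Markov property,

$$\mathcal K^n_{a,a'}(\phi F)=\int_a^{a'}k_t^n\,dt.$$

The $\sigma$-fields $\mathcal P_n$ increase and generate the predictable $\sigma$-field. By martingale convergence, $k^n\to k$ in $L^1$. Hence

$$\mathcal K_{a,a'}=\frac12\int_a^{a'}|\sigma(Z_t)|^2\,\mathbf Q_{t,Z_t}\,dt$$

almost surely under every $P_{a,z}$. This proves (5). ∎

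**Proof of Corollary 4.** Take $b=0$, $\Sigma=1$ and $h(x)=vx$ with $v>0$. Every fixed root level below $h(z_0)$ is allowed. Corollary 2 gives (A) and (B), and $E\sup_{t\le T}e^{vB_t}<\infty$. So Theorem 1(d) applies.

A gap $\delta$ corresponds to a distance $\delta/v$. Thus $\mathbf Q_{t,z}$ is $v^{-1}$ times the translated Itô measure, normalised as in [2] and stopped at $T$. The kernel (5) is therefore $v/2$ times the time integral of the translated Itô measure, which is the kernel of the Brownian fan.

Take $T=2$. On $[0,1]$, the interpolated process of [2] differs from our step process by at most the largest jump of the latter in $\ell^p$. That jump tends to zero in probability, because the limit is continuous. This gives convergence in $C([0,1],\ell^p)$. ∎
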